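\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\oV}{\overline V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

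\title[A Characterization of Almost-Everywhere Complex Phase Retrieval]{A Complete Characterization of Almost-Everywhere Complex Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all families $f_1,\ldots,f_m\in\C^d$ whose intensity measurements recover almost every signal up to a global phase. For a spanning family there are exactly three obstructions: a nontrivial partition into parts of ranks $r_i$ with $\sum_i(2r_i-1)<2d$, a piece equivalent to a real family, and a piece equivalent to two orthonormal bases. If one of them is present, the recoverable signals form a null set. The partition into single vectors corresponds to Xu's recent theorem on $m\le 2d-1$ measurements. The characterization solves a problem left open by Fickus, Mixon, Nelson, and Wang. In particular, a full spark family succeeds if and only if $m\geq 2d$ and it is equivalent neither to a real family nor to two orthonormal bases. We also prove a zero--one law and a rank criterion for arbitrary positive semidefinite measurements.
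\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setup}

In phase retrieval one observes the moduli of finitely many linear functionals of an unknown vector and tries to identify the vector. Let $\T$ be the unit circle, put $E=\{1,\ldots,m\}$, and write $\ip{x}{f}=f^*x$. A family $F=(f_j)_{j\in E}$ in $\C^d$ has the intensity map
\[
 \cM_F:\C^d\longrightarrow\R^m,\qquad \cM_F(x)=\bigl(|\ip{x}{f_j}|^2\bigr)_{j\in E}.
\]
This map is constant on each orbit $\T x$, so the set of recoverable signals is
\[
 \cU_F=\bigl\{x\in\C^d:\ \cM_F^{-1}(\cM_F(x))=\T x\bigr\}.
\]

\begin{definition}
We call $F$ \emph{phase retrievable almost everywhere} (PR-ae) if $\C^d\setminus\cU_F$ has Lebesgue measure zero.
\end{definition}

For a tuple $\cA=(A_j)_{j\in E}$ of positive semidefinite matrices we put $\cM_\cA(x)=(x^*A_jx)_{j\in E}$, and define $\cU_\cA$ and the PR-ae property in the same way.

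Zero vectors can be discarded from $F$, and $\cU_F$ is empty if $F$ does not span $\C^d$. We therefore consider only \emph{frames}, by which we mean finite spanning families of nonzero vectors. The subject of this paper is the following.

\begin{center}
{\bf Question:} Which frames in $\C^d$ are PR-ae, and for which frames is $\cU_F$ a null set?
\end{center}

\subsection{Related work}

Over $\R$ the answer is due to Fickus, Mixon, Nelson, and Wang \cite{FMNW}: a frame in $\R^d$ is PR-ae exactly when it cannot be split into two nonempty parts whose ranks add up to $d$. They state the complex characterization as an open problem. Huang, Rong, Wang, and Xu \cite{HRWX} ask both for the least number of measurements and for the conditions under which a given system is PR-ae.

Over $\C$, a generic family of $m\geq2d$ vectors is PR-ae \cite{BCE,HRWX}, and explicit measurements with $2d$ outcomes were constructed in quantum tomography \cite{Fin,FSC}. Xu \cite{Xu} recently proved, by a mod-$2$ degree argument, that $\cU_F$ is null for every family with $m\le 2d-1$. This determines the least number of measurements. It does not decide whether a given frame with $m\geq2d$ is PR-ae, and to our knowledge that problem has remained open.

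Our approach owes much to the theory of global rigidity of graphs, which was related to phase retrieval in \cite{NYCS}. Hendrickson \cite{Hen} found necessary conditions for global rigidity. Connelly \cite{Con} and Gortler, Healy, and Thurston \cite{GHT} characterized it by the rank of a stress matrix, and Theorem~\ref{thm:rank} below adapts their arguments. The variety of stresses and its matroid were studied by Garamv\"olgyi \cite{Gar}. Jackson and Jord\'an \cite{JJ} characterized the globally rigid graphs in the plane by an inductive construction. Their setting corresponds to frames made of the real vectors $e_u-e_v$, and our main theorem is a counterpart of their result for arbitrary complex vectors. In place of graph constructions we use dimension estimates for coordinatewise products of subspaces \cite{LY,Ber,DEPRY,ADT,MZ}.

\subsection{Our contribution}

For $P\subset E$ let
\[
 H(P)=\Span\{f_j:j\in P\},\qquad r(P)=\dim H(P).
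\]
The parts of a partition are always nonempty, and the \emph{rank} of a family is the dimension of its span. Two families are \emph{equivalent} if one is obtained from the other by applying a linear isomorphism between their spans and multiplying each vector by a nonzero scalar. Equivalence only changes the coordinates of the signal and rescales the measurements.

\begin{definition}
A family of rank $e$ is of \emph{real type} if it is equivalent to a family in $\R^e\subset\C^e$. It is of \emph{Pauli type} if it has $2e$ members and is equivalent to a family consisting of two orthonormal bases of $\C^e$.

Let $P_1,\ldots,P_n$ be a partition of $E$ such that every space $H(P_i)\cap H(E\setminus P_i)$ is one-dimensional, say spanned by $g_i$. Then $(g_1,\ldots,g_n)$ is called a \emph{reduction} of $F$.
\end{definition}

If each $f_j$ lies in the span of the other vectors, the partition into singletons shows that $F$ is a reduction of itself.

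\begin{theorem}[Main theorem]\label{thm:main}
Let $d\geq2$. A frame $F$ in $\C^d$ is PR-ae if and only if both of the following conditions hold.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item Every partition $P_1,\ldots,P_n$ of $E$ with $n\geq2$ satisfies
\[
 \sum_{i=1}^n\bigl(2r(P_i)-1\bigr)\geq 2d .
\]
\item No reduction of $F$ of rank at least two is of real type or of Pauli type.
\end{enumerate}
If either condition fails, then $\cU_F$ has measure zero.
\end{theorem}

For the partition into singletons, (C1) reads $m\geq2d$. This case is the main theorem of \cite{Xu}, which we use in proving that the conditions are necessary. Most of our work goes into showing that there is no further obstruction.

A frame has \emph{full spark} if any $d$ of its vectors are linearly independent.

\begin{corollary}\label{cor:spark}
Let $d\geq2$. A full spark frame of $m$ vectors in $\C^d$ is PR-ae if and only if $m\geq2d$ and it is neither of real type nor of Pauli type.
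\end{corollary}

\begin{corollary}\label{cor:poly}
Let $d\geq2$ and let $z_1,\ldots,z_m\in\C$ be distinct. Almost every polynomial $p$ of degree less than $d$ is determined up to a unimodular factor by $|p(z_1)|,\ldots,|p(z_m)|$ if and only if $m\geq2d$ and the points do not all lie on one circle or line.
\end{corollary}

The first step towards Theorem~\ref{thm:main} applies to measurement matrices of any rank.

\begin{theorem}\label{thm:rank}
For a tuple $\cA=(A_j)_{j\in E}$ of positive semidefinite $d\times d$ matrices, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cA$ is PR-ae.
\item $\cU_\cA$ has positive measure.
\item There are $x\in\C^d$ and $\omega\in\R^m$ such that the real differential of $\cM_\cA$ at $x$ has rank $2d-1$ and $\ker\sum_j\omega_jA_j=\C x$.
\end{enumerate}
\end{theorem}

\begin{remark}
Neither condition in Theorem~\ref{thm:main} can be limited to the partition into singletons. A frame in $\C^8$ contained in five two-dimensional subspaces violates (C1), however many vectors it has. The frame
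\[
 e_1,\quad e_1+e_2,\quad e_1-e_2,\quad e_3,\quad e_3+e_2,\quad e_3+ie_2
\]
in $\C^3$ satisfies (C1) and is of neither real nor Pauli type. Grouping its last three vectors gives the real reduction $(e_1,e_1+e_2,e_1-e_2,e_2)$. The resulting ambiguity replaces $x_1$ by $\bar x_1x_2/\bar x_2$.
\end{remark}

\section{Preliminaries and Auxiliary Results on Products of Subspaces}

We use the following standard facts \cite{BCR,vdD}. The set $\cU_\cA$ is semialgebraic. A semialgebraic subset of a Euclidean space has positive measure if and only if it has an interior point. A semialgebraic family of nonempty sets, parametrized by a nonempty open set, admits a $C^1$ selection over some nonempty open subset. A property holds at a \emph{generic} point of an irreducible complex variety if it holds on a nonempty Zariski open subset.

The first lemma is Xu's theorem. We recall its proof for completeness.

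\begin{lemma}[{\cite[Theorem 1.2 and Remark 1.4]{Xu}}]\label{lem:xu}
Let $e\geq2$, and let $\cA$ be a tuple of positive semidefinite $e\times e$ matrices whose real span has dimension at most $2e-1$. Then $\cU_\cA$ has empty interior.
\end{lemma}

\begin{proof}
After removing redundant matrices and adding zero matrices, we have $m=2e-1$. Put $B=\sum_jA_j$. If $B$ is singular, then $\cM_\cA$ is constant on cosets of $\ker B$ and $\cU_\cA$ is empty. Otherwise define the smooth map
\[
 q:\CP^{e-1}\longrightarrow\R^{2e-2},\qquad q([x])=\bigl(x^*A_jx/x^*Bx\bigr)_{j=1}^{2e-2}.
\]
For $0\neq x\in\cU_\cA$, the fiber of $q$ through $[x]$ is a single point. If $\cU_\cA$ has interior, then $q$ is injective on an open set of such points, and by the constant rank theorem its differential is invertible at one of them. So $q$ has a regular value with exactly one preimage. A point outside the compact image of $q$ is a regular value with no preimage. This contradicts the invariance of the mod-$2$ degree \cite[\S4]{Mil}.
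\end{proof}

We often combine this lemma with a simple observation. If a subspace $L$ meets the interior of $\cU_\cA$, then the measurements restricted to $L$ recover a nonempty open subset of $L$.

For $a,b\in\C^E$, let $ab$ be the coordinatewise product and let $a\cdot b=\sum_ja_jb_j$. For subspaces $X,Y\subset\C^E$, let $XY$ be the span of the products $ab$ with $a\in X$, $b\in Y$, and let $X^\circ$ be the annihilator of $X$ for the pairing $a\cdot b$. For $P\subset E$, let $X|_P\subset\C^P$ be the coordinate projection, and set
\[
 r_X(P)=\dim X|_P,\qquad X_P=\{a\in X:a|_P=0\}.
\]
The function $r_X$ is monotone and submodular, and $\dim X_P=\dim X-r_X(P)$. We say that $X$
\begin{itemize}
\item has \emph{full support} if no coordinate vanishes identically on $X$;
\item is \emph{connected} if $X\neq X|_P\oplus X|_Q$ for every partition $P,Q$ of $E$;
\item is \emph{uniform} if $r_X(P)=\min(|P|,\dim X)$ for every $P$.
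\end{itemize}
Every subspace is the direct sum of connected projections over some partition of $E$. Connectedness and uniformity pass from $X$ to $X^\circ$, and uniformity passes to projections. A nonzero vector in a uniform space $X$ has fewer than $\dim X$ zero entries. If $X$ is connected and $tX\subset X$ for some $t\in\C^E$, then $t$ is constant, because the indicator functions of its level sets are polynomials in $t$.

The next lemma is a form of the known dimension formula for Hadamard products of linear spaces \cite{Ber,ADT}; see also \cite{LY}. Our proof is in the spirit of \cite{DEPRY}.

\begin{lemma}\label{lem:product}
Let $X,Y\subset\C^E$ have full support. For generic $(a,b)\in X\times Y$, the space $T=aY+bX$ satisfies
\[
 r_T(P)\leq r_X(P)+r_Y(P)-1\qquad(\emptyset\neq P\subset E),
\]
with equality whenever $T|_P$ is connected.
\end{lemma}

\begin{proof}
Choose $a,b$ without zero entries so that every $r_T(P)$ is as large as possible. Replacing $X,Y$ by their projections, we may assume $P=E$. The map $(u,v)\mapsto ub+av$ from $X\times Y$ onto $T$ kills $(a,-b)$, which gives the inequality.

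Let $(u,v)$ be in its kernel and put $t=u/a=-v/b$. The rank of the map is constant near $(a,b)$. Hence, for any $w\in X$, there is a holomorphic curve $(u(s),v(s))$ in $X\times Y$ through $(u,v)$ with $u(s)b+(a+sw)v(s)=0$. Differentiating at $s=0$ gives $wv\in T$. Thus $tbX\subset T$, and by symmetry $taY\subset T$. If $T$ is connected, then $t$ is constant, so the kernel is one-dimensional.
\end{proof}

The following consequences are versions of the Kneser and Cauchy--Davenport inequalities for linear codes; compare \cite{MZ}.

\begin{lemma}\label{lem:kneser}
Let $X,Y\subset\C^E$ have full support.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some partition $P_1,\ldots,P_n$ of $E$, with $n\geq1$, satisfies
\[
 \dim XY\geq\sum_{i=1}^n\bigl(r_X(P_i)+r_Y(P_i)-1\bigr).
\]
\item If $X$ is uniform, then $\dim XY\geq\min(|E|,\dim X+\dim Y-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), decompose the subspace $T\subset XY$ of Lemma~\ref{lem:product} into connected summands. For (b), consider the sum in (a). If all parts have at most $\dim X$ elements, it is at least $\sum_i|P_i|=|E|$. Otherwise some $r_X(P_i)$ equals $\dim X$, and the sum is at least $\dim X-1+\sum_ir_Y(P_i)\geq\dim X+\dim Y-1$.
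\end{proof}

\section{Proof of Theorem~\ref{thm:rank}}\label{sec:rank}

We first complexify the measurements. For $x,x'\in\C^d$ put
\[
 \mu(x,x')=(x'^{\top}A_jx)_{j\in E},\qquad T(x,x')=\mu(\C^d,x')+\mu(x,\C^d)\subset\C^E.
\]
Then $\cM_\cA(x)=\mu(x,\bar x)$, and $T(x,\bar x)$ is the complexification of the image of the real differential of $\cM_\cA$ at $x$. The map
\begin{equation}\label{eq:diff}
 (v,v')\longmapsto\mu(v,x')+\mu(x,v')
\end{equation}
kills $(x,-x')$, so $\dim T(x,x')\le2d-1$. We call the pair $(x,x')$ \emph{regular} if equality holds.

For $\omega\in\C^E$ put
\[
 \Omega(\omega)=\sum_j\omega_jA_j,\qquad K(\omega)=\ker\Omega(\omega),\qquad K'(\omega)=\ker\Omega(\omega)^{\top}.
\]
Then $\omega\in T(x,x')^\circ$ if and only if $(x,x')\in K(\omega)\times K'(\omega)$. For real $\omega$ we have $K'(\omega)=\overline{K(\omega)}$.

Suppose that regular pairs exist. They form a Zariski open subset of $\C^{2d}$, and
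\[
 \cB=\{(x,x',\omega):\ (x,x')\text{ is regular},\ \omega\in T(x,x')^\circ\}
\]
is a vector bundle of rank $m-2d+1$ over it. Thus $\cB$ is smooth and irreducible, of dimension $m+1$. It has many real points, in the following sense.
\begin{enumerate}[label=(R)]
\item If $\cB_0\subset\cB$ is nonempty and Zariski open, then for almost every $x\in\C^d$ there is $\omega\in\R^E$ with $(x,\bar x,\omega)\in\cB_0$.
\end{enumerate}
Indeed, the image of $\cB_0$ in $\C^{2d}$ is Zariski open, so it contains $(x,\bar x)$ for almost every $x$. The fiber $T(x,\bar x)^\circ$ is invariant under conjugation, so its real points are Zariski dense in it.

Let $\Sigma\subset\C^E$ be the Zariski closure of the image of $\cB$ under $(x,x',\omega)\mapsto\omega$. It is an irreducible cone. Define
\[
 k=\min_{\omega\in\Sigma}\dim K(\omega).
\]
The minimum is attained generically, and $1\le k\le d$. Fix a nonempty Zariski open set $\Sigma_0$ of smooth points of $\Sigma$ which lies in the image of $\cB$ and on which $\dim K(\omega)=k$. Its preimage in $\cB$ is dense. Hence, for any such choice,
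\begin{equation}\label{eq:dense}
 \bigcup_{\omega\in\Sigma_0}K(\omega)\times K'(\omega)\quad\text{is Zariski dense in }\C^d\times\C^d.
\end{equation}
For $\omega\in\Sigma_0$, let $C(\omega)$ be the tangent space of $\Sigma$ at $\omega$, and let $N(\omega)=C(\omega)^\circ$. We usually write just $K,K',C,N$.

\begin{lemma}\label{lem:normal}
Let $\omega\in\Sigma_0$. Then $\dim N=2k-1$, and for every regular pair $(x,x')\in K\times K'$,
\[
 N=\Span\mu(K,K')=\mu(K,x')+\mu(x,K').
\]
\end{lemma}

\begin{proof}
The fiber of $\cB$ over a point of $\Sigma_0$ is a nonempty open subset of $K\times K'$. Hence $\dim\Sigma=m+1-2k$ and $\dim N=2k-1$.

Let $y\in K$, $y'\in K'$ and $\dot\omega\in C$. Take a holomorphic curve $\omega(s)$ in $\Sigma_0$ through $\omega$ with velocity $\dot\omega$. Since the kernels have constant dimension, $y$ extends to a holomorphic curve $y(s)\in K(\omega(s))$. Differentiate $y'^\top\Omega(\omega(s))y(s)=0$ and use $y'^\top\Omega(\omega)=0$. This gives $\dot\omega\cdot\mu(y,y')=0$, so $\mu(K,K')\subset N$.

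For a regular pair in $K\times K'$, the kernel of \eqref{eq:diff} is the line spanned by $(x,-x')$. So $\mu(K,x')+\mu(x,K')$ has dimension $2k-1$ and fills $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By (R), condition (iii) is equivalent to the statement that regular pairs exist and $k=1$. Clearly (i) implies (ii).

Assume (ii), and let $O\neq\emptyset$ be the interior of $\cU_\cA$. The fibers of $\cM_\cA$ through points of $O$ have real dimension at most one. By the constant rank theorem, $(x,\bar x)$ is regular for some $x\in O$. By (R), there is a real $\omega\in\Sigma_0$ such that $K=K(\omega)$ meets $O$. Since $K'=\overline K$, Lemma~\ref{lem:normal} shows that the Hermitian forms $A_j$, restricted to $K$, span a space of dimension $2k-1$. Lemma~\ref{lem:xu}, applied on $K$, excludes $k\geq2$. This proves (iii).

Assume (iii), and suppose that $\cA$ is not PR-ae. Then on some nonempty open set $O$ there is a $C^1$ map $x\mapsto y(x)\notin\T x$ with $\cM_\cA(y(x))=\cM_\cA(x)$. By (R), choose $(x,\bar x,\omega)\in\cB$ with $x\in O$ and $K(\omega)=\C x$, and put $y=y(x)$. The chain rule gives $T(x,\bar x)\subset T(y,\bar y)$, and regularity forces equality. Hence $y\in K(\omega)$, say $y=\lambda x$. We have $\cM_\cA(x)\neq0$, for otherwise all $A_jx$ would vanish, contrary to regularity. Thus $|\lambda|=1$, a contradiction.
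\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Necessity}\label{sec:nec}

Suppose that $\cU_F$ has positive measure. We prove (C1) and (C2). Let $P_1,\ldots,P_n$ be a partition of $E$ with $n\geq2$.

Choose $x$ in the interior of $\cU_F$ with all $\ip{x}{f_j}\neq0$. Let $L$ be the space of those $y\in\C^d$ for which there are scalars $u_1,\ldots,u_n$ with
\begin{equation}\label{eq:block}
 \ip{y}{h}=u_i\ip{x}{h}\qquad(h\in H(P_i),\ 1\le i\le n).
\end{equation}
Then $x\in L$, and $e=\dim L\geq d-\sum_i(r(P_i)-1)$. On $L$, every measurement is a multiple of one of the $n$ forms $|u_i|^2$. If the partition violated (C1), we would have $2e\geq n+1$. Then $e\geq2$ and $n\le2e-1$, contradicting Lemma~\ref{lem:xu} on $L$. So (C1) holds.

Now suppose that the partition defines a reduction $G=(g_i)$ with span $H$. We may also require that all $\ip{x}{g_i}\neq0$. Given $z\in H$, put $u_i=\ip{z}{g_i}/\ip{x}{g_i}$. If $h_i\in H(P_i)$ and $\sum_ih_i=0$, then $h_i\in\C g_i$ for every $i$, and therefore
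\[
 \sum_iu_i\ip{x}{h_i}=\sum_i\ip{z}{h_i}=0.
\]
Hence \eqref{eq:block} has a unique solution $y=y(z)$. The map $z\mapsto y(z)$ is linear and injective, it sends the orthogonal projection of $x$ on $H$ to $x$, and $\cM_G(z)$ determines $\cM_F(y(z))$. It follows that $\cU_G$ has nonempty interior in $H$.

If $G$ has rank $e\geq2$, this excludes both types in (C2). A real family does not distinguish $z$ from $\bar z$, so it recovers only signals in the null set $\T\R^e$. The rank-one projections of two orthonormal bases satisfy a linear relation, so Lemma~\ref{lem:xu} applies to them. Thus (C2) holds.

\subsection{Consequences of the partition condition}\label{sec:C1}

In this subsection $F$ is a frame in $\C^d$ satisfying (C1), with $d\geq1$ and $m\geq2$. We use Section~\ref{sec:rank} with $A_j=f_jf_j^*$. Identify $x$ with $(f_j^*x)_{j\in E}$ and $x'$ with $(f_j^\top x')_{j\in E}$. These vectors range over a $d$-dimensional subspace $V\subset\C^E$ and over its conjugate $\oV$. Both have full support, and $r_V=r_{\oV}=r$. In these coordinates,
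\[
 \mu(x,x')=xx',\qquad T(x,x')=x\oV+x'V,
\]
and $K\subset V$, $K'\subset\oV$ are the two kernels of the bilinear form $(v,v')\mapsto\omega\cdot(vv')$. The frame is of real type exactly when $g^{-1}V$ is invariant under conjugation for some $g\in\C^E$ without zero entries.

For partitions with two parts, (C1) says that
\begin{equation}\label{eq:conn}
 r(P)+r(Q)\geq d+1,
\end{equation}
so $V$ is connected. Moreover,
\begin{equation}\label{eq:Tconn}
 T(x,x')\text{ is connected and has dimension }2d-1\text{ for generic }(x,x').
\end{equation}
Indeed, if it had two or more connected summands, Lemma~\ref{lem:product} and (C1) would give it dimension at least $2d$. So it is connected, and Lemma~\ref{lem:product} gives its dimension. In particular, regular pairs exist and $k$ is defined.

Shrink $\Sigma_0$ so that the functions $r_K$, $r_{K'}$ and $r_N$ do not depend on $\omega\in\Sigma_0$. By (R), $\Sigma_0$ contains a real point, so $r_K=r_{K'}$. By \eqref{eq:dense}, $K$ and $K'$ have full support. Lemma~\ref{lem:normal} gives $N=KK'=xK'+x'K$ for generic $(x,x')\in K\times K'$. Hence, by Lemma~\ref{lem:product}, every nonempty $P\subset E$ satisfies
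\begin{equation}\label{eq:rN}
 r_N(P)\le2r_K(P)-1,\quad\text{with equality if }N|_P\text{ is connected}.
\end{equation}

\begin{lemma}\label{lem:CK}
Every partition $P_1,\ldots,P_n$ of $E$ with $n\geq2$ satisfies $\sum_i(2r_K(P_i)-1)\geq2k$.
\end{lemma}

\begin{proof}
Otherwise \eqref{eq:rN} gives $\sum_ir_N(P_i)\le\dim N$, so $N=\bigoplus_iN|_{P_i}$ for every $\omega\in\Sigma_0$. Let $\chi$ be the indicator function of $P_1$. Then $\chi C\subset C$.

Consider the points $(x,x',\omega)\in\cB$ with $\omega\in\Sigma_0$. We have $xx'\in N$, and $\omega\in C$ because $\Sigma$ is a cone. Hence $(\chi\omega)\cdot(xx')=0$ at all these points. Differentiate along a tangent vector $(\dot x,\dot x',\dot\omega)$ of $\cB$. The term $(\chi\dot\omega)\cdot(xx')$ vanishes since $\dot\omega\in C$, which leaves
\[
 (\chi\omega)\cdot(\dot xx'+x\dot x')=0.
\]
As $\cB$ is a vector bundle, $(\dot x,\dot x')$ is arbitrary. Thus $\chi\omega\in T(x,x')^\circ$, and by continuity this holds on all of $\cB$. So $T(x,x')^\circ$ is disconnected for every regular pair, contrary to \eqref{eq:Tconn}.
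\end{proof}

\subsection{Three-connected frames}

A frame satisfying (C1) is \emph{$3$-connected} if $r(P)+r(Q)\geq d+2$ for every partition $P,Q$ of $E$ with $|P|,|Q|\geq2$. The following proposition is the core of the proof.

\begin{proposition}\label{prop:key}
Let $F$ be a $3$-connected frame satisfying \textup{(C1)}. If $k\geq2$, then $F$ is of real type or of Pauli type.
\end{proposition}

\begin{proof}
\emph{Step 1: $N$ is uniform.}
Call a nonempty set $P\subset E$ \emph{tight} if $r_K(P)<k$ and $r_N(P)=2r_K(P)-1$. We show that every tight set is a singleton.

Let $P$ be a maximal tight set. Put $Q=E\setminus P$ and $\kappa=k-r_K(P)\geq1$. We regard $V_P$, $K_P$ and $N_P$ as subspaces of $\C^Q$. Then $\dim K_P=\kappa$ and $\dim N_P=2\kappa$. By maximality and \eqref{eq:rN}, adding any element to $P$ increases $r_K$, so $K_P$ has full support in $Q$. Since $V_P\neq0$ we have $r(P)<d$, so \eqref{eq:conn} gives $|Q|\geq2$.

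Define
\[
 S=\{z\in\oV|_Q:\ \omega|_Q\cdot(vz)=0\text{ for all }v\in V_P\}.
\]
This space contains $K'|_Q$, so it has full support. The two kernels of the form $\omega|_Q\cdot(vz)$ on $V_P\times\oV|_Q$ are $K_P$ and $S$. Comparing dimensions gives
\begin{equation}\label{eq:S}
 \dim S=\kappa+r(P)+r(Q)-d.
\end{equation}

We claim that $K_PS\subset N_P$. Let $y\in K_P$, $z\in S$ and $\dot\omega\in C$. Since $\dim K_P$ is constant on $\Sigma_0$, we can extend $y$ to $y(s)\in K(\omega(s))_P$ along a curve $\omega(s)$ with velocity $\dot\omega$. Then $\omega(s)|_Q\cdot(y(s)z)=0$. The derivative $\dot y$ lies in $V_P$, so
\[
 \dot\omega|_Q\cdot(yz)=-\omega|_Q\cdot(\dot yz)=0.
\]
This proves the claim. Lemma~\ref{lem:kneser}(a) now provides a partition $Q_1,\ldots,Q_n$ of $Q$ with
\begin{equation}\label{eq:count}
 2\kappa\geq\sum_{i=1}^n\bigl(\kappa_i+r_S(Q_i)-1\bigr),\qquad
 \kappa_i:=r_{K_P}(Q_i)=r_K(P\cup Q_i)-r_K(P).
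\end{equation}
Here $r_S(Q_i)\geq r_K(Q_i)\geq\kappa_i\geq1$ and $\sum_i\kappa_i\geq\kappa$.

Let $\Lambda=\{i:r_K(Q_i)>\kappa_i\}$ and $P^+=P\cup\bigcup_{i\in\Lambda}Q_i$. The $i$th term in \eqref{eq:count} is at least $2\kappa_i$ if $i\in\Lambda$, and at least $2r_K(Q_i)-1$ otherwise. Since $r_K(P^+)\le r_K(P)+\sum_{i\in\Lambda}\kappa_i$, we obtain
\[
 \bigl(2r_K(P^+)-1\bigr)+\sum_{i\notin\Lambda}\bigl(2r_K(Q_i)-1\bigr)\le2r_K(P)-1+2\kappa=2k-1.
\]
By Lemma~\ref{lem:CK}, every $i$ belongs to $\Lambda$. Then \eqref{eq:count} gives $\sum_i\kappa_i=\kappa$. Submodularity and \eqref{eq:rN} give
\[
 2k-1\le r_N(P\cup Q_1)+\sum_{i\geq2}\bigl(r_N(P\cup Q_i)-r_N(P)\bigr)\le r_N(P\cup Q_1)+2(\kappa-\kappa_1),
\]
that is, $r_N(P\cup Q_1)\geq2r_K(P\cup Q_1)-1$. If $n\geq2$, then $\kappa_1<\kappa$ and $P\cup Q_1$ is tight, contrary to maximality. Hence $n=1$. Now \eqref{eq:S} and \eqref{eq:count} give $r(P)+r(Q)\le d+1$, and $3$-connectedness forces $|P|=1$.

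Finally, let $Z$ be a minimal set with $r_N(Z)<|Z|$. Then $N|_Z$ is connected and $r_N(Z)=|Z|-1$. By \eqref{eq:rN}, $|Z|=2r_K(Z)\geq2$. Since $Z$ is not tight, $r_K(Z)=k$ and $|Z|=2k$. As $\dim N=2k-1$, this means that $N$ is uniform. Consequently $C$ is uniform, of dimension
\[
 c=m-2k+1.
\]

\smallskip
\emph{Step 2: the case $m=2k$.}
By (C1), $m\geq2d\geq2k$. If $m=2k$, then $k=d$, $K=V$ and $N=V\oV$. The uniform line $C$ is then invariant under conjugation, so it is spanned by a real vector $w$ without zero entries. This vector satisfies $\sum_jw_jf_jf_j^*=0$. Thus
\[
 B:=\sum_{w_j>0}|w_j|f_jf_j^*=\sum_{w_j<0}|w_j|f_jf_j^*=\frac12\sum_{j\in E}|w_j|f_jf_j^*
\]
is positive definite. Each of the first two sums must have exactly $d$ terms, and the vectors $|w_j|^{1/2}B^{-1/2}f_j$ form two orthonormal bases. So $F$ is of Pauli type. From now on we assume $m\geq2k+1$, that is, $c\geq2$.

\smallskip
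\emph{Step 3: $K$ and $K'$ are uniform.}
Otherwise there is a set $P$ with $|P|\geq k$ and $r_K(P)=k-1$. By Lemma~\ref{lem:kneser}(b), the projection $(CK)|_P$ has dimension at least $k$. Take $0\neq y\in K_P$, and take $x'\in K'$ without zero entries. The vector $yx'$ lies in the uniform space $N$, so $y$ has at least $c+1$ nonzero entries. Hence $yC$ is a $c$-dimensional subspace of $(CK)_P$, and $\dim CK\geq k+c=m-k+1$. This is impossible, since $CK\subset(K')^\circ$.

\smallskip
\emph{Step 4: a rescaling independent of $\omega$.}
Let $I,I'\subset E$ be disjoint sets of size $k-2$, and put $D=E\setminus(I\cup I')$. We prove that $V_I$ and $\oV_{I'}$ project injectively to $\C^D$, and that there is $\eta\in\C^D$ without zero entries such that
\begin{equation}\label{eq:eta}
 V_I|_D=\eta\,\oV_{I'}|_D,\qquad K(\omega)_I|_D=\eta\,K'(\omega)_{I'}|_D\quad\text{for all }\omega\in\Sigma_0.
\end{equation}
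The device of inverting a matrix with variable diagonal comes from work on matrices with equal principal minors \cite{HL}.

By Step 3, $V_I$ and $\oV_{I'}$ both have dimension $d-k+2$. Choose bases of them, and let $M$ and $M'$ be the matrices whose columns are the restrictions of the basis vectors to $D$. For $\xi\in\C^D$, the form $\sum_{j\in D}\xi_jv_jv_j'$ on $V_I\times\oV_{I'}$ has matrix
\[
 \Theta(\xi)=M'^\top\diag(\xi)M.
\]
For $\xi=\omega|_D$ with $\omega\in\Sigma_0$, its kernels are exactly $K_I$ and $K'_{I'}$, because $\oV=\oV_{I'}+K'$ and $V=V_I+K$. These kernels are two-dimensional, and on each of them any two coordinates in $D$ are linearly independent. For distinct $i,j\in D$, the form $v_iv_i'+v_jv_j'$ therefore pairs them nondegenerately. So $\det\Theta(\omega|_D+s(e_i+e_j))$ has a nonzero coefficient of $s^2$. Thus $\Theta(\xi)$ is invertible for generic $\xi$. In particular $M$ and $M'$ are injective, and
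\[
 \Pi=\Pi(\xi)=M\,\Theta(\xi)^{-1}M'^\top
\]
has column space $V_I|_D$ and row space $\oV_{I'}|_D$.

Fix a three-element set $J=\{i,j,l\}\subset D$. Since $|D\setminus J|=c$ and the tangent space $C$ is uniform, the projection $\Sigma_0\to\C^{D\setminus J}$ is dominant. Hence a generic $\xi$ can be written as $\omega|_D+\delta$, where $\omega\in\Sigma_0$ and $\delta$ has support exactly $J$. Put $\Delta=\diag(\delta|_J)$, and let $M_J,M'_J$ consist of the rows indexed by $J$. The two Schur complements of
\[
 \begin{pmatrix}\Theta(\xi)&(M'_J)^\top\\ M_J&\Delta^{-1}\end{pmatrix}
\]
are $\Theta(\omega|_D)$ and the $3\times3$ matrix $\Gamma=\Delta^{-1}-\Pi_{JJ}$. They have the same nullity, so $\Gamma$ has rank one.

If $y\in K_I$ has coordinate vector $a$, then $\Theta(\xi)a=(M'_J)^\top\Delta\,y|_J$. So $y|_J=\Pi_{JJ}\Delta\,y|_J$, and it follows that $\ker\Gamma=\Delta\,K_I|_J$. Any two coordinates are independent on this plane, so its defining equation has no zero coefficient. The same holds for $\ker\Gamma^\top=\Delta\,K'_{I'}|_J$. Therefore $\Gamma=uv^\top$ with $u,v$ free of zero entries. We conclude that the off-diagonal entries of $\Pi_{JJ}$ are nonzero and that
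\begin{equation}\label{eq:cycle}
 \Pi_{ij}\Pi_{jl}\Pi_{li}=\Pi_{ji}\Pi_{lj}\Pi_{il}.
\end{equation}

Fix one $\xi$ for which this holds for every $J$. Choose $l\in D$, and set $\eta_l=1$ and $\eta_i=\Pi_{il}/\Pi_{li}$ for $i\neq l$. By \eqref{eq:cycle}, the matrix $\Pi\diag(\eta)$ is symmetric. Equating its column and row spaces gives the first identity in \eqref{eq:eta}. Let $\phi:V_I\to\oV_{I'}$ be the isomorphism defined by $\phi(v)|_D=\eta^{-1}v|_D$. For every $\omega\in\Sigma_0$, the form
\[
 (v,w)\longmapsto\omega\cdot(v\,\phi(w))=\sum_{j\in D}\omega_j\eta_j^{-1}v_jw_j
\]
on $V_I$ is symmetric. Its kernels $K_I$ and $\phi^{-1}(K'_{I'})$ are therefore equal, which is the second identity.

\smallskip
\emph{Step 5: the case $k=2$.}
Here $I=I'=\emptyset$, and \eqref{eq:eta} reads $V=\eta\oV$. Conjugating gives $V=\eta\bar\eta V$. Since $V$ is connected, $\eta\bar\eta$ is constant, and we may assume that it equals $1$. Write $\eta=g^2$. Then $g^{-1}V=g\oV$ is invariant under conjugation, so $F$ is of real type.

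\smallskip
\emph{Step 6: if $k\geq3$, then $k=d$.}
For each $(k-1)$-element set $R\subset E$, the spaces $K_R$ and $K'_R$ are lines. The map $\phi$ of Step 4 preserves vanishing at each $j\in D$. So whenever two $(k-1)$-element sets $R,R'$ have exactly one common element, there is an isomorphism $V_R\to\oV_{R'}$, independent of $\omega$, that carries $K_R$ to $K'_{R'}$.

Suppose that $R$ and $\tilde R$ differ by the exchange of one element. Since $k\geq3$, they have a common element $j$, and we can choose $R'$ with $R'\cap R=R'\cap\tilde R=\{j\}$. This gives an isomorphism $V_R\to V_{\tilde R}$, independent of $\omega$, that carries $K_R$ to $K_{\tilde R}$. Fix a $(k-1)$-element set $R_0$. By composing these maps we obtain, for every $R$, linear maps $\psi_R:V_{R_0}\to V$ and $\psi'_R:V_{R_0}\to\oV$ with
\[
 \psi_R(K_{R_0})=K_R,\qquad\psi'_R(K_{R_0})=K'_R\qquad\text{for all }\omega\in\Sigma_0.
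\]
Let $R_1,\ldots,R_k$ be the $(k-1)$-element subsets of a fixed $k$-element set. The lines $K_{R_i}$ span $K$, and likewise for $K'$. Hence every $K\times K'$ lies in the image of the polynomial map
\[
 V_{R_0}\times\C^k\times\C^k\longrightarrow V\times\oV,\qquad
 (v,a,b)\longmapsto\Bigl(\sum_ia_i\psi_{R_i}(v),\ \sum_ib_i\psi'_{R_i}(v)\Bigr).
\]
This map is invariant under $(v,a,b)\mapsto(sv,a/s,b/s)$, so its image has dimension at most $(d-k+1)+2k-1=d+k$. By \eqref{eq:dense}, $2d\le d+k$. Thus $k=d$.

\smallskip
\emph{Step 7: the case $k=d$ and $m\geq2d+1$.}
This step is a version of Castelnuovo's lemma, or of Vosper's theorem for codes \cite{MZ}. Both $V=K$ and $N=V\oV$ are uniform. Let $|P|=2d+1$ and $X=V|_P$. The plane $(N|_P)^\circ\subset\C^P$ is uniform and invariant under conjugation. So it has a real basis $w,\sigma w$, where $w$ has no zero entries and $\sigma$ has distinct entries. From $w(X+\sigma X)\subset(\overline X)^\circ$ we get $\dim(X+\sigma X)\le d+1$.

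For $g\in X$, each of the successive requirements $\sigma g\in X,\ldots,\sigma^{d-1}g\in X$ is therefore at most one linear condition. Some $g\neq0$ satisfies them all. It has more than $d$ nonzero entries, so $g,\sigma g,\ldots,\sigma^{d-1}g$ is a basis of $X$. Hence $g$ has no zero entries and $(f_j)_{j\in P}$ is of real type.

Since $F$ has full spark, it is equivalent to a unique family with $f_j=e_j$ for $j\le d$, with $f_{d+1}=(1,\ldots,1)^\top$, and with first coordinate $1$ in each remaining vector. For $j>d+1$, the subfamily $(f_1,\ldots,f_{d+1},f_j)$ is of real type. The normal form of a real family is real, so $f_j\in\R^d$. Thus $F$ is of real type.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:nec}, $\cU_F$ is null if (C1) or (C2) fails. By Theorem~\ref{thm:rank}, it remains to show that (C1) and (C2) imply $k=1$. We prove this for all $d\geq1$, by induction on $m\geq2$.

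If $d=1$, then $k=1$. Let $d\geq2$. By \eqref{eq:conn}, $F$ is a reduction of itself. So if $F$ is $3$-connected, (C2) and Proposition~\ref{prop:key} give $k=1$.

Otherwise there is a partition $E_1,E_2$ with $|E_i|\geq2$ such that the spaces $H_i=H(E_i)$ meet in a line $\C g$. Let $F_i$ be the frame in $H_i$ consisting of $g$ and the vectors $f_j$ with $j\in E_i$. It has fewer than $m$ members. Put $d_i=\dim H_i$, so that $d_1+d_2=d+1$.

We check (C1) and (C2) for $F_1$; the case of $F_2$ is the same. Given a partition of $F_1$, replace $g$ by all of $E_2$ to get a partition of $E$. The span $W$ of the part containing $g$ becomes $W+H_2$, whose dimension is larger by $d_2-1$. Both sides of (C1) thus increase by $2(d_2-1)$, and (C1) for $F_1$ follows. Moreover, $H_1\cap(Y+H_2)=Y$ for every subspace $Y$ with $g\in Y\subset H_1$. So the intersections that define a reduction are unchanged. Every reduction of $F_1$ is therefore a reduction of $F$, which gives (C2).

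By induction, $k=1$ for both $F_i$. By \eqref{eq:Tconn}, their spaces $T(x,x')^\circ$ are generically connected, and so have full support. Apply (R) to each $F_i$ and to the orthogonal projection of $x$ on $H_i$. For almost every $x\in\C^d$ we obtain real linear combinations
\[
 \Omega_i=\gamma_i\,gg^*+\sum_{j\in E_i}\omega_jf_jf_j^*,\qquad\gamma_i\neq0,
\]
whose ranges are the spaces $H_i\cap x^\perp$ of dimension $d_i-1$. Choose such an $x$ with $\ip{x}{g}\neq0$ and with $(x,\bar x)$ regular for $F$. Rescale so that $\gamma_1+\gamma_2=0$. Then $\Omega_1+\Omega_2=\sum_{j\in E}\omega_jf_jf_j^*$. The two ranges meet only in $0$, because $g\notin x^\perp$. Hence
\[
 \ker(\Omega_1+\Omega_2)=\ker\Omega_1\cap\ker\Omega_2 .
\]
This space contains $x$ and has dimension $d-(d_1-1)-(d_2-1)=1$. Thus $k=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spark}]
By (C1) we may assume $m\geq2d$. If all parts of a nontrivial partition have at most $d$ elements, the sum in (C1) is at least $m$. Otherwise it is at least $(2d-1)+1$. So (C1) holds. If $2\le|P|\le m-2$, then $r(P)+r(E\setminus P)\geq d+2$. Hence the parts defining a reduction have size $1$ or $m-1$. A partition with two parts gives a reduction of rank one, so up to equivalence $F$ is the only reduction of rank at least two.
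\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Again we may assume $m\geq2d$. The frame has full spark, and $V=\{(p(z_j))_j:\deg p<d\}$. If the points lie on a circle or line, a M\"obius change of variable makes them real and changes $V$ only by rescaling coordinates. So the frame is of real type.

Conversely, suppose that the frame is of real or Pauli type. Then $V=\eta\oV$ for some $\eta$ without zero entries. This is clear for real type. For Pauli type, $m=2d$ and $wV=(\oV)^\circ$ for some $w$ without zero entries, while Lagrange interpolation gives $(\oV)^\circ=w'\oV$ with $w'_j=\prod_{l\neq j}(\bar z_j-\bar z_l)^{-1}$.

Now take any four of the points, and restrict to the polynomials vanishing at $d-2$ other points. On the four points, $\Span\{1,z\}$ is then a coordinate rescaling of $\Span\{1,\bar z\}$, so their cross-ratio is real. Hence all the points lie on one circle or line. Corollary~\ref{cor:spark} finishes the proof.
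\end{proof}

\section{Conclusion}

A complex frame recovers either almost every signal or almost none, and Theorem~\ref{thm:main} decides between the two cases for every $m$ and $d$. Failure always comes from one of two mechanisms, acting on a subspace through the signal. One is the parity obstruction of \cite{Xu}, which accounts for the partition inequality and for reductions of Pauli type. The other is complex conjugation.

For positive semidefinite measurements of higher rank, Theorem~\ref{thm:rank} gives the same dichotomy and a test by linear algebra. Our explicit list of obstructions relies on coordinatewise multiplication, and so on the rank-one assumption. We do not know whether a comparable list exists for higher rank.

\end{document}
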